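\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\Lie}{{\cal L}}
\title{Comment on the conservation law of fourth-order gravity:
in four dimensions it forces a Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the conservation identity used in Phys. Rev. D
{\bf 52}, 6198 (1995). In three and four dimensions, every identically
conserved symmetric tensor built from the metric and its first four
derivatives comes locally from a Lagrangian. In higher dimensions the same
holds for tensors linear in the fourth derivatives. The previous bound was
order three, and in dimension $D\ge4$ the bound four is optimal.
\end{abstract}

Schmidt [1] starts from the Lagrangian $f(R)\sqrt{-g}$ in dimension $D>2$.
With $h=df/dR$, its field equation reads
\begin{equation}
hR^{ab}-\tfrac12 fg^{ab}-\nabla^a\nabla^b h+g^{ab}\Box h=T^{ab}_M .
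\label{fR}
\end{equation}
His objection to Cotsakis [2] is that the left-hand side, being derived from a
scalar density, is divergence-free for every metric. Eq.~(\ref{fR}) is of
fourth order. We ask whether, at this order, a Lagrangian is the only possible
reason for such an identity.

Fix any signature. A symmetric tensor $E^{ab}$ is {\it natural of order
$\le r$} if its components are the same smooth functions of the $r$-jet of the
metric in all positively oriented charts. To cover cases like $f=1/R$, we allow
the 2-jet to be restricted to an open, coordinate-invariant set. The higher
derivatives are unrestricted. We call $E$ {\it conserved} if
$\nabla_aE^{ab}=0$ for all metrics in its domain. Put
\begin{equation}
\E^{ab}=\sqrt{|g|}\,E^{ab},\qquad
P_g\gamma=\frac{d}{dt}\E(g+t\gamma)\Big|_{t=0},\qquad H_g=P_g-P_g^* ,
\end{equation}
where the star is the formal adjoint. The Helmholtz condition $H\equiv0$ is
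necessary and sufficient for $E$ to be {\it locally variational}, i.e., for
$\E$ to be an Euler--Lagrange expression near each jet [5, Sec.~2].

Whether conserved tensors are locally variational is the metric case of
Takens' problem [3]. The answer is yes at order two [3,4] and, by Anderson and
Pohjanpelto [5], at order three, where the tensors have now been classified
[6]. For $D=2$, Deser and Pang [7] report a positive answer through order six.
A proof for all orders was claimed in [8], but A.~Navarro and J.~Navarro [9]
found a counterexample of order $4D+3$ and announced one of order five for
$D\ge4$. They left open whether variationality can fail at order four for
$D\ge3$, on a background with a Killing field, or at quadratic order of the
weak-field expansion.

Let $E$ be natural, symmetric and conserved. We prove three statements, of
which the first is the main result.

\medskip\noindent
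{\bf A:} {\it Let $E$ have order $\le4$. If $D=3$ or $D=4$, then $E$ is locally
variational. The same holds for every $D\ge5$ if $E$ is quasilinear, i.e., of
degree at most one in the fourth derivatives.}

\medskip\noindent
{\bf B:} {\it Let $D\ge2$ and let $E$ have any finite order. Then $H_g=0$ on
every connected region where $g$ has a nonzero Killing field. If $E$ is defined
near flat space, the terms of degree $\le D$ in the weak-field expansion of
$\E$ are variational.}

\medskip\noindent
{\bf C:} {\it For every $D\ge4$ there is an $E$ of order five, of degree one in
the fifth derivatives, which is not locally variational.}

\medskip
The tensor in C is the one announced in [9]. We supply a proof because none is
given there and because it shows that A is optimal. Thus {\it in four
dimensions the lowest order of a conserved tensor without a Lagrangian is
exactly five}.

By a theorem of Anderson ([10], restated in [5, Theorem~6]), a natural, locally
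variational tensor defined for all metrics is the variational derivative of a
natural scalar density, plus a generalized Cotton tensor if $D\equiv3$ mod~4.
For $D=4$, statement A therefore says that every conserved fourth-order tensor
defined for all metrics arises in the same way as the left-hand side of
eq.~(\ref{fR}).

We begin with B, since A depends on it. Conservation will then force the
leading coefficients of $H$ to be polynomials of low degree in the higher
derivatives. Such polynomials are determined by their values on metrics with a
symmetry, where they vanish by B.

\bigskip\noindent
{\it Proof of B.} Let $\xi$ be a vector field of compact support. Naturality
gives $P_g\Lie_\xi g=\Lie_\xi\E$, and conservation gives
$\int\E\cdot\Lie_\xi g=0$. Varying the latter in the direction $\gamma$, we get
\[
\int P_g\gamma\cdot\Lie_\xi g=-\int\E\cdot\Lie_\xi\gamma
=\int\Lie_\xi\E\cdot\gamma .
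\]
So $P_g^*\Lie_\xi g=\Lie_\xi\E$ too, and we have the known identity [5,7]
\begin{equation}
H_g\,\Lie_\xi g=0 . \label{gauge}
\end{equation}
It is local, hence valid for all $g$ and all $\xi$.

Now let $\xi$ be a Killing field of $g$. For the metric $g+t\gamma$,
eq.~(\ref{gauge}) reads $tH_{g+t\gamma}\Lie_\xi\gamma=0$. Dividing by $t$ and
letting $t\to0$, we obtain $H_g\Lie_\xi\gamma=0$ for every $\gamma$. Near a
point where $\xi\ne0$ we may take $\xi=\partial/\partial x^1$, so every
symmetric tensor field is locally of the form $\Lie_\xi\gamma$. Hence $H_g=0$
there. Such points are dense, which proves the first claim.

For a constant covector $k$ and a constant symmetric tensor $\gamma$, consider
the perturbation
\begin{equation}
\frac1{j!}(k_cx^c)^j\,\gamma_{ab}. \label{mode}
\end{equation}
By polarization, these span the homogeneous perturbations of degree $j$. The
term of degree $m$ in the expansion of $H$ about a constant metric is an
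$m$-linear expression in the jet of the perturbation. If $m<D$, any $m$
perturbations (\ref{mode}) are invariant under a common translation, so this
expression vanishes by the first claim. It is the Helmholtz operator of the
term of degree $m+1$ in $\E$. \hfill$\Box$

\bigskip
For A we need two lemmas. A function of the jet of $g$ at $x=0$ will be called
{\it invariant} if it is unchanged by coordinate transformations
$x\mapsto x+O(x^2)$. Components of natural tensor densities are invariant. By
{\it higher derivatives} we mean those of $g$ of order $\ge3$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $F$ be invariant and a polynomial of degree $\le r$ in
the higher derivatives, with coefficients depending on the 2-jet. Let $\Xi$ be
a space of constant vectors with $\dim\Xi>r$. If $F$ vanishes on every metric
satisfying $\xi^c\partial_cg_{ab}\equiv0$ for some $0\ne\xi\in\Xi$, then
$F\equiv0$.}

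\medskip\noindent
{\it Proof.} By invariance it suffices to consider 2-jets $z=\eta+q(x)$, with
$\eta$ constant and $q$ homogeneous quadratic. Suppose $F(z,\cdot)\ne0$. Give
the derivatives of order $j$ the weight $j-2$, and let $F_*\ne0$ be the part of
$F(z,\cdot)$ of highest weight.

Take $0\ne\xi\in\Xi$. The tensor $\xi^c\partial_cq$ is linear in $x$. As in the
construction of normal coordinates, it therefore equals $\Lie_\chi\eta$ for a
quadratic vector field $\chi$. Choose a homogeneous cubic vector field $\zeta$
with $\xi^c\partial_c\zeta=-\chi$. Pull-back by $x\mapsto x+\zeta(x)$ turns $z$
into $z'=\eta+q+\Lie_\zeta\eta$, which is constant along $\xi$. It changes the
derivatives of order $j$ only by linear expressions in those of order
$\le j-2$. These have lower weight, so $F(z',\cdot)$ has the same highest part
$F_*$.

Let $\Sigma_\xi$ be the space of higher derivatives spanned by the
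perturbations (\ref{mode}) with $j\ge3$ and $k_c\xi^c=0$. By hypothesis
$F(z',\cdot)$ vanishes on $\Sigma_\xi$. This space is preserved by the weighted
scaling, so $F_*$ vanishes on it, and this holds for every $0\ne\xi\in\Xi$.
Now polarize the part of $F_*$ of ordinary degree $m\le r$. Any $m$
perturbations (\ref{mode}) with $j\ge3$ lie in a common $\Sigma_\xi$, because
$\dim\Xi>m$. Hence $F_*=0$, a contradiction. \hfill$\Box$

\medskip\noindent
{\bf Lemma 2} (a classical fact of invariant theory). {\it Let $p(k,w)$ be a
polynomial in two covectors, homogeneous of degree $m$ in $k$ and $l$ in $w$,
with $p(k,w+sk)=p(k,w)$ for all $s$. If $m<l$, then $p=0$. If $m=l$, then
$p(k,w)=(-1)^lp(w,k)$.}

\medskip\noindent
{\it Proof.} Subtracting $(k+tw)/t$ from the second argument gives
$p(k+tw,w)=(-t)^{-l}p(k+tw,k)$. The left side is a polynomial in $t$. As
$t\to\infty$, the right side tends to $0$ if $m<l$ and to $(-1)^lp(w,k)$ if
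$m=l$. So the polynomial is constant, and we put $t=0$. \hfill$\Box$

\bigskip\noindent
{\it Proof of A.} There are four steps.

\medskip
{\it First, we differentiate the conservation law.} Let $X_j(k,\gamma)$ be the
derivative of a function of the jet in the direction (\ref{mode}). These
operators commute with each other. With the total derivative $\partial_a$ they
satisfy $[X_j,\partial_a]=k_aX_{j-1}$. For given pairs $(k_i,\gamma_i)$ write
\[
\E^{ab}_{j_1\dots j_m}
=X_{j_1}(k_1,\gamma_1)\cdots X_{j_m}(k_m,\gamma_m)\,\E^{ab}.
\]
An equation $\E_{j_1\dots j_m}=0$ is meant for all jets and all
$(k_i,\gamma_i)$. Since the $k_i$ enter polynomially, it suffices to prove it
for $k_i$ in general position. A function of the 4-jet which is annihilated by
all products of $m$ operators $X_3$, $X_4$ is a polynomial of degree $<m$ in
the higher derivatives.

Conservation reads $\partial_a\E^{ab}+\Gamma^b_{ac}\E^{ac}=0$, and
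$X_j\Gamma=0$ for $j\ge2$. So, if all $j_i\ge2$,
\begin{equation}
\sum_{i=1}^m k_{ia}\,\E^{ab}_{j_1\dots(j_i-1)\dots j_m}
+\partial_a\E^{ab}_{j_1\dots j_m}
+\Gamma^b_{ac}\E^{ac}_{j_1\dots j_m}=0 . \label{master}
\end{equation}
Take $m=1$ with $j_1=5$, and then with $j_1=4$, contracting the second equation
with $k_b$. Since $\E_5=0$, this gives
\begin{equation}
k_a\E^{ab}_4=0,\qquad
k_ak_b\E^{ab}_3=-k_b\Gamma^b_{ac}\E^{ac}_4 . \label{two}
\end{equation}
Applying further operators to eq.~(\ref{two}), we get two rules for
$\E_{j_1\dots j_m}$.

\smallskip
(i) If $j_i=4$, its contraction with $k_{ia}$ vanishes.

(ii) If $j_i=3$, and if replacing this $j_i$ by 4 gives zero, its contraction
with $k_{ia}k_{ib}$ vanishes.

\smallskip
Let $H_j(k;\beta,\gamma)$ be obtained from the terms of
$\beta_{ab}(H\gamma)^{ab}$ with exactly $j$ derivatives on $\gamma$, by
replacing each of these derivatives by $k$. The corresponding expression for
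$P$ is $P_j(k;\beta,\gamma)=\beta_{ab}X_j(k,\gamma)\E^{ab}$. Integration by
parts gives
\begin{align}
H_4(k;\beta,\gamma)&=P_4(k;\beta,\gamma)-P_4(k;\gamma,\beta),\label{H4}\\
H_3(k;\beta,\gamma)&=P_3(k;\beta,\gamma)+P_3(k;\gamma,\beta)
-\partial_a\frac{\partial}{\partial k_a}P_4(k;\gamma,\beta).\label{H3}
\end{align}
The principal symbol of a natural operator is invariant. So $H_4$ is invariant,
and $H_3$ is invariant once we know that $H_4\equiv0$.

\medskip
{\it Second, we control the terms nonlinear in the fourth derivatives.} We
claim that
\begin{equation}
\E_{44j_3\dots j_{D-1}}=0\qquad\mbox{for all }j_i\in\{3,4\}. \label{Q}
\end{equation}
For $D=3$ this means $\E_{44}=0$, and for $D=4$ it means
$\E_{443}=\E_{444}=0$. In the quasilinear case $\E_{44}=0$ by assumption, so
only $D=3,4$ need a proof.

For $D=3$, rule (i) gives $\E_{444}=0$, and then (i) and (ii) give
$\E_{443}=0$. For $D=4$ we get $\E_{4444}=0$ and $\E_{4443}=0$ in the same way.
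Moreover, by (i), $\E_{44333}$ is then a quadratic form on the two-dimensional
space of covectors modulo $k_1,k_2$. By (ii) it vanishes on the three
directions $k_3,k_4,k_5$, so it is zero. Thus $\E_{44}$ is a polynomial in the
higher derivatives, of degree $0$ for $D=3$ and of degree $\le2$ for $D=4$.

For fixed $k_1,k_2$ consider the trilinear form
$C(\gamma_0,\gamma_1,\gamma_2)=\gamma_{0ab}\E^{ab}_{44}$. By eq.~(\ref{H4}),
\[
F:=C(\gamma_0,\gamma_1,\gamma_2)-C(\gamma_1,\gamma_0,\gamma_2)
=X_4(k_2,\gamma_2)\,H_4(k_1;\gamma_0,\gamma_1).
\]
A transformation $x\mapsto x+O(x^2)$ changes the fourth derivatives only by
terms of lower order, so $F$ is invariant. Suppose $g$ is constant along a
vector $\xi\ne0$ with $k_{2c}\xi^c=0$. Then so is $g+t(k_{2c}x^c)^4\gamma_2$,
and B shows that $F$ vanishes on $g$. These $\xi$, together with $0$, form a
space of dimension at least $D-1$, which exceeds the degree of $F$. Lemma~1
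gives $F\equiv0$. Exchanging the roles of the two pairs $(k_i,\gamma_i)$, we
see that $C$ is also symmetric in $\gamma_0,\gamma_2$. Hence $C$ is totally
symmetric, and it is determined by $c(\gamma)=C(\gamma,\gamma,\gamma)$.

By rule (i) and this symmetry, $C$ vanishes if any argument has the form
$k_{1(a}v_{b)}$ or $k_{2(a}v_{b)}$. In particular, $c(w\otimes w)$ is unchanged
by $w\mapsto w+sk_1$. It has degree four in $k_1$ and degree six in $w$, so
Lemma~2 yields
\begin{equation}
c(w\otimes w)=0\qquad\mbox{for all }w. \label{square}
\end{equation}
For $D=3$ and independent $k_1,k_2$, every $\gamma$ is a multiple of some
$w\otimes w$ modulo the tensors just mentioned. So $c=0$, which is
eq.~(\ref{Q}).

For $D=4$ put $c_j=X_j(k_3,\gamma_3)c$, with $k_1,k_2,k_3$ independent. This
cubic form has the polarization $\gamma_{0ab}\E^{ab}_{44j}$, and it also
satisfies eq.~(\ref{square}). Modulo $k_1,k_2$, the tensor $\gamma$ is a
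symmetric $2\times2$ matrix. Completing the square, we can write a generic one
as
\[
\gamma=u\,w\otimes w+s\,k_3\otimes k_3 .
\]
By rule (i), $c_4(\gamma)$ does not depend on $s$. Hence
$c_4(\gamma)=u^3c_4(w\otimes w)=0$, i.e., $\E_{444}=0$. Now rule (ii) applies
to $\E_{443}$, and the same argument gives $c_3=0$. This proves eq.~(\ref{Q}).

\medskip
{\it Third, we bound the degree in the higher derivatives.} From here on,
$D\ge3$ is arbitrary and only eq.~(\ref{Q}) is assumed. Take $D$ pairs
$(k_i,\gamma_i)$ such that the $k_i$ form a basis. Let $U_i$ be
$\E_{j_1\dots j_D}$ with $j_i=4$ and all other orders equal to 3.

Use eq.~(\ref{master}) with $m=D$, with order 4 at two places $i\ne j$ and
order 3 elsewhere. Every term which retains both fours also retains at least
$D-3$ threes, and so vanishes by eq.~(\ref{Q}). What is left is
\[
k_{ia}U_j^{ab}+k_{ja}U_i^{ab}=0 .
\]
By rule (i) this holds for $i=j$ as well. Therefore
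$u_{ijl}=U_i^{ab}k_{ja}k_{lb}$ is antisymmetric in $i,j$ and symmetric in
$j,l$. Such an array is zero:
\[
u_{ijl}=-u_{jil}=-u_{jli}=u_{lji}=u_{lij}=-u_{ilj}=-u_{ijl}.
\]
So $U_i=0$. Together with eq.~(\ref{Q}), this shows that $\E_{j_1\dots j_D}=0$
whenever all orders are 3 or 4 and at least one of them is 4.

Next use eq.~(\ref{master}) with $m=D+1$, with order 4 at the place $i$ and
order 3 elsewhere. By what was just shown, it reduces to
$k_{ia}\E^{ab}_{3\dots3}=0$. This holds for every $i$, so the expression with
$D+1$ threes vanishes. Consequently $P_4$ and $P_3$ are polynomials in the
higher derivatives, with
\begin{equation}
\deg P_4\le D-2,\qquad \deg P_3\le D-1 . \label{deg}
\end{equation}

\medskip
{\it Fourth, we show that $H=0$.} By eqs.~(\ref{H4}) and (\ref{deg}), $H_4$ has
degree $<D$. By B it vanishes on all metrics with a translation symmetry.
Lemma~1, with $\Xi$ the whole space, gives $H_4\equiv0$. Now $H_3$ is
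invariant. A total derivative raises the degree in the higher derivatives by at
most one, so eqs.~(\ref{H3}) and (\ref{deg}) give $\deg H_3\le D-1$. By B and
Lemma~1 again, $H_3\equiv0$.

Suppose that $H\ne0$, and let $r\le2$ be its order. The terms of
eq.~(\ref{gauge}) with $r+1$ derivatives of $\xi$ show that
$H_r(k;\beta,\gamma)=0$ for $\gamma_{ab}=k_{(a}v_{b)}$. Since $H^*=-H$, we also
have
\begin{equation}
H_r(k;\gamma,\beta)=-(-1)^rH_r(k;\beta,\gamma). \label{skew}
\end{equation}
Thus $p(k,v,w)=H_r(k;v\otimes v,w\otimes w)$ is unchanged if a multiple of $k$
is added to $v$ or to $w$. For $r<2$, Lemma~2 gives $p=0$. For $r=2$, it shows
that $p$ is symmetric in $k,v$ and in $k,w$, hence in $v,w$. But by
eq.~(\ref{skew}) it is antisymmetric in $v,w$, so again $p=0$. Squares span the
symmetric tensors, so $H_r=0$, a contradiction. \hfill$\Box$

\bigskip\noindent
{\it Proof of C.} We use the construction of [9]. Let $\phi^p$, $1\le p\le D$,
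be the trace of the $p$-th power of $R^a{}_b$, and let
$\phi^0=R_{abcd}R^{abcd}$. Write $\phi$ for the column $(\phi^0,\dots,\phi^D)$,
and put $J=\det(\partial_a\phi^p)_{1\le a,p\le D}$. Define $\E$ by
\begin{equation}
\int\E^{ab}\gamma_{ab}\,d^Dx=\int\frac{J}{\sqrt{|g|}}\,
\det(\delta_\gamma\phi,\partial_1\phi,\dots,\partial_D\phi)\,d^Dx \label{ex}
\end{equation}
for all variations $\gamma$ of compact support. (In [9] the squared Weyl tensor
is proposed for $\phi^0$. It differs from ours by a function of $\phi^1,\phi^2$
and gives the same determinant.) The integrand is a scalar density, so $E$ is
natural. For $\gamma=\Lie_\xi g$ the first column is $\xi^a\partial_a\phi$ and
the determinant vanishes, so $E$ is conserved. The integrand contains at most
two derivatives of $\gamma$, with coefficients of order $\le3$. So $E$ has
order $\le5$ and degree at most one in the fifth derivatives.

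Put $s=X_2(k,\gamma)\phi$ and
$\Delta=\det(s,\partial_1\phi,\dots,\partial_D\phi)$. From
$X_3(k,\gamma)\partial_a\phi=k_as$ we get $X_3(k,\gamma)\Delta=0$. Two
integrations by parts in eq.~(\ref{ex}) therefore give
\begin{equation}
H_5(k;\gamma,\gamma)=2P_5(k;\gamma,\gamma)
=\frac{2}{\sqrt{|g|}}\,\Delta\;X_3(k,\gamma)J . \label{H5}
\end{equation}
Fix $g_{ab}={\rm diag}(\pm1)$ and $\partial_cg_{ab}=0$ at the origin. Then
$\Delta$ and $X_3J$ are polynomials in the remaining variables, and it suffices
to show that neither is identically zero. Since $J$ is homogeneous of degree
$D$ in the third derivatives, $X_3J\not\equiv0$ follows from $J\not\equiv0$.

Choose a curvature tensor whose only independent components are
$K_{ij}=R^{ij}{}_{ij}$ (no sum), with generic values. The Ricci eigenvalues
$\lambda_i=\sum_{j\ne i}K_{ij}$ are distinct, and
$\phi^0=4\sum_{i<j}K_{ij}^2$. For $k=dx^i$ and $\gamma=dx^j\otimes dx^j$ with
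$i\ne j$, the operator $X_2$ changes only $K_{ij}$. So $s$ is a nonzero
multiple of $v_{ij}=\partial\phi/\partial K_{ij}$. The matrix
$(\partial\phi^p/\partial\lambda_i)$ is of Vandermonde type and invertible.
After the corresponding change of basis,
\[
v_{ij}=(8K_{ij},\,e_i+e_j),
\]
where $e_1,\dots,e_D$ is the standard basis of $\mathbb R^D$.

A third derivative $g_{jj,iii}$ adds a nonzero multiple of $v_{ij}$ to
$\partial_i\phi$ and does not affect the other $\partial_a\phi$. We can thus
arrange that
\[
(\partial_1\phi,\dots,\partial_D\phi)
=(v_{12},v_{23},v_{13},v_{14},\dots,v_{1D}).
\]
The corresponding vectors $e_i+e_j$ form a basis, so $J\ne0$. Finally take
$k=dx^2$ and $\gamma=dx^4\otimes dx^4$. Since
\[
v_{24}-v_{23}+v_{13}-v_{14}
=\big(8(K_{24}-K_{23}+K_{13}-K_{14}),\,0\big)\ne0,
\]
we have $\Delta\ne0$. By eq.~(\ref{H5}), $H\not\equiv0$ and the order of $E$ is
exactly five. \hfill$\Box$

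\bigskip
Two remarks concern the scope of these results. First, we have not settled
order four for $D\ge5$ when $E$ is nonlinear in the fourth derivatives. The
proof covers every tensor which satisfies eq.~(\ref{Q}), so a counterexample
would have to violate that condition.

Second, the discussion in [1,2] was about which of the conformally related
metrics is physical. Magnano and Soko\l owski [12] showed that matter can be
coupled, consistently with conservation, to either the Jordan or the Einstein
metric of an $f(R)$ theory. Statement A determines what a conservation test
measures for any natural fourth-order equation in four dimensions. A natural,
locally variational tensor is always conserved [5, Sec.~3]. So, whichever
metric the equation is written for, its left-hand side is identically conserved
if and only if it locally has a Lagrangian. The test therefore cannot prefer
one such Lagrangian formulation to another, and the choice of the physical
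metric needs other input.

\bigskip
{\it Acknowledgement}. Deriving polynomiality from the divergence identity is a
method of the work on lower orders [4,5,6], and polarized jet directions are
also used in [6]. The weak-field part of B parallels a degree bound of Anderson
and Pohjanpelto [11] for polynomial equations with translation symmetries and
conservation laws. The tensor (\ref{ex}) is due to the authors of [9].

\bigskip
{\it References}

[1] H.-J. Schmidt, Phys. Rev. D {\bf 52}, 6198 (1995).

[2] S. Cotsakis, Phys. Rev. D {\bf 47}, 1437 (1993); {\bf 49}, 1145(E) (1994).

[3] F. Takens, in {\it Geometry and Topology}, Lecture Notes in Math.
{\bf 597} (Springer, Berlin, 1977), p.~581.

[4] D. Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).

[5] I. M. Anderson, J. Pohjanpelto, J. Geom. Phys. {\bf 62}, 2376 (2012),
arXiv:1202.5811.

[6] D. J. F. Fox, A. Navarro Garmendia, J. Navarro Garmendia, {\it Third-order
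symmetric divergence-free two-tensors of pseudo-Riemannian metrics},
arXiv:2612.48221.

[7] S. Deser, Y. Pang, Phys. Lett. B {\bf 790}, 533 (2019), arXiv:1811.03124.

[8] S. Deser, Ann. Phys. {\bf 448}, 169163 (2023), arXiv:2208.06731.

[9] A. Navarro, J. Navarro, {\it Identically conserved gravitational tensors
need not be variational}, arXiv:2612.23408.

[10] I. M. Anderson, Ann. of Math. {\bf 120}, 329 (1984).

[11] I. M. Anderson, J. Pohjanpelto, Math. Ann. {\bf 301}, 627 (1995).

[12] G. Magnano, L. M. Soko\l owski, Phys. Rev. D {\bf 50}, 5039 (1994),
arXiv:gr-qc/9312008.

\end{document}
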